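\documentclass[reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hook}{\lrcorner\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
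\newcommand{\G}{\mathrm{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\L}{\Lambda}

\begin{document}
\title{The $h$-principle for closed stable forms in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stable three-forms and five-forms on eight-manifolds come in six types, associated with the real forms of $\mathfrak{sl}(3,\bC)$. We prove the relative and parametric $h$-principle for closed forms of each type and show that their volume form can be prescribed. The proof rests on a criterion which requires ampleness only along a spanning set of covectors. It covers at once all stable forms of degree $2\leq k\leq n-1$ except symplectic forms and $\G_2$-structures. It also yields the $h$-principle for hyperbolic distributions of rank four on seven-manifolds.
\end{abstract}

\maketitle

\section{Introduction}
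A $k$-form on an $n$-dimensional real vector space is \emph{stable} if its orbit under the general linear group is open. In 2001, Hitchin \cite{Hi} based a variational approach to special geometry on these forms. In the cases he considered, a stable form determines a volume form, and one looks for critical points of the total volume among the closed stable forms in a de Rham class. In dimension seven this leads to metrics with holonomy in $\G_2$. In dimension eight it leads to a geometry modelled on the adjoint representation of $\SU(3)$, which was studied further by Witt \cite{Wi}.

A question which comes before the variational problem is whether the class contains any closed stable form. The manifold must of course carry some stable form of the given type, and this is a topological condition. If nothing else is needed, also for families and for extension problems, one says that the \emph{$h$-principle} holds. It fails for symplectic forms, which are never exact on a closed manifold. In 1987, McDuff \cite{McD} proved it for two-forms of maximal rank in odd dimensions. Crowley and Nordstr\"om \cite{CN} obtained it for cocalibrated $\G_2$-structures, and Donaldson \cite{Do} for three-forms with stabilizer $\SL(3,\bC)$. The most complete results that we know are due to Mayther. In \cite{Ma1} he reproved these theorems and added the stable $(n-2)$-forms and the three-forms and four-forms of $\G_2^*$-structures. In \cite{Ma2} he treated three-forms with stabilizer $\SL(3,\bR)^2$. Besides closed $\G_2$-structures, this leaves the six types of stable forms in dimension eight. To our knowledge, the $h$-principle has remained open for all six. We prove it here.

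The usual tool is Gromov's convex integration \cite{Gr,EM}. In the form in which it is applied in \cite{Ma1}, it asks for a convexity property, called ampleness, along every hyperplane. This can fail in dimension eight, see Remark \ref{re:notample}. The method of avoidance of Mart\'inez-Aguinaga and del Pino \cite{MP}, which is used in \cite{Ma2}, tolerates some bad hyperplanes, but one has to check that they can be avoided throughout the construction.

Our starting point is the method by which Freibert \cite{Fr} classified the Lie algebras with a codimension one Abelian ideal that admit cocalibrated structures. He splits the form along the ideal. The summand containing the conormal is automatically closed and may be chosen freely, so that the problem is decided by the orbit and the stabilizer of the restriction to a single hyperplane. On a manifold, the same summand can be made to oscillate without destroying closedness. We show that it is again enough to understand the stabilizer of one kind of restriction, and that all other hyperplanes may be ignored.

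To state the results, let $\cO\subseteq\L^k(\bR^n)^*$ be an open $\GL(n,\bR)$-orbit and $M$ an $n$-manifold. Write $\cS(M,\cO)$ for the space of $k$-forms on $M$ which are of type $\cO$ at each point. For $a\in H^k(M;\bR)$, write $\cS_a(M,\cO)$ for the subspace of closed forms representing $a$. Both spaces carry the $C^\infty$-topology.

\begin{theorem}\label{Th1}
Let $2\leq k\leq n-1$, and let $\cO$ be neither the orbit of symplectic forms nor the orbit of $\G_2$-structures in $\L^3(\bR^7)^*$. In particular, $\cO$ may be any open orbit of three-forms or five-forms in dimension eight. Then:
\begin{enumerate}
\item[(a)] If $M$ is closed, the inclusion $\cS_a(M,\cO)\to\cS(M,\cO)$ is a weak homotopy equivalence for every $a\in H^k(M;\bR)$.
\item[(b)] Let $\rho$ be a closed $k$-form and let $F\in\cS(M,\cO)$ agree with $\rho$ outside a compact subset of an open set $U$. Then there are arbitrarily $C^0$-small $(k-1)$-forms $\alpha$ with compact support in $U$ such that $\rho+d\alpha$ lies in $\cS(M,\cO)$. Moreover, $\rho+d\alpha$ is joined to $F$ in this space by a homotopy with compact support in $U$.
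\end{enumerate}
\end{theorem}

\begin{theorem}\label{Th2}
Let $M$ be a closed connected oriented eight-manifold and $\cO$ an open orbit of $k$-forms, $k\in\{3,5\}$. Let $F\in\cS(M,\cO)$, $a\in H^k(M;\bR)$, and let $\mu$ be a positive volume form. Then there is $\rho\in\cS_a(M,\cO)$ which is homotopic to $F$ in $\cS(M,\cO)$ and has Hitchin volume form $\vol(\rho)=\mu$.
\end{theorem}

The method also applies to distributions. Let $D\subseteq TM$ have rank four. A bundle map $\Omega:\L^2D\to TM/D$ induces a map $(TM/D)^*\to\L^2D^*$, along which we pull back the wedge product. We call $\Omega$ \emph{hyperbolic} if the resulting quadratic form is non-degenerate and indefinite. We call $D$ hyperbolic if its curvature $\Omega_D(X,Y)=[X,Y]\bmod D$ is hyperbolic, cf.\ \cite{Mon}. In dimension seven, these distributions are the split quaternionic contact structures.

\begin{theorem}\label{Th3}
Let $M$ be a closed manifold of dimension six or seven. Then $D\mapsto(D,\Omega_D)$ is a weak homotopy equivalence from the space of hyperbolic distributions of rank four to the space of all pairs $(D,\Omega)$ with $\Omega$ hyperbolic.
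\end{theorem}

The six-dimensional case is the main application in \cite{MP}. We have not found the seven-dimensional case in the literature.

All three theorems follow from one criterion. Let $V,W$ be real vector spaces, $Z\subseteq\L^kV^*\otimes W$ an open set and $F\in Z$. A covector $\xi\neq0$ is \emph{ample for $Z$ at $F$} if the path component of $F$ in
\[
Z\cap\bigl(F+\xi\wedge\L^{k-1}V^*\otimes W\bigr)
\]
has the whole affine space $F+\xi\wedge\L^{k-1}V^*\otimes W$ as its convex hull.

\begin{theorem}\label{Th4}
Let $k\geq2$, let $E\to M$ be a vector bundle with a connection $\nabla$, and let
$\cR\subseteq(\L^{k-1}T^*M\oplus\L^kT^*M)\otimes E$ be open. Assume that for each $x\in M$ and each $(\theta,F)\in\cR$ over $x$, the covectors which are ample for $\{F'\mid(\theta,F')\in\cR\}$ at $F$ span $T_x^*M$.

Let $(\theta,F)$ be a family of sections of $\cR$, parametrized by an open set $P\subseteq\bR^q$. Let $e$ be a family of $E$-valued $k$-forms with compact support in an open set $U\subseteq M\times P$. Then there are arbitrarily $C^0$-small families $\alpha$ of $E$-valued $(k-1)$-forms with compact support in $U$ such that
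\[
(\theta+\alpha,\;F-e+d^\nabla\alpha)
\]
is a family of sections of $\cR$. It is joined to $(\theta,F)$ through such families by a homotopy with compact support in $U$.
\end{theorem}

Two consequences deserve mention.

Firstly, Hitchin's functional takes every positive value on each path component of $\cS_a(M^8,\cO)$. So no critical point in dimension eight is a global maximum or minimum. The observation that the relative $h$-principle rules out an upper bound is due to Mayther \cite{Ma1}.

Secondly, the known cases of Theorem \ref{Th1} receive a common short proof. The two excluded orbits are exactly those without any ample covector. In particular, we prove nothing about closed $\G_2$-structures.

In section \ref{preliminaries} we recall the list of stable forms and prove two standard lemmas on oscillation across a hyperplane. In section \ref{stabilizers} we derive ampleness from the stabilizer of the restricted form and find suitable hyperplanes for all orbits in Theorem \ref{Th1}. Subsection \ref{first} reduces Theorem \ref{Th4} to the case where $e$ is a single monomial. Subsection \ref{second} contains the main new step. A monomial of degree at least two is a sum of forms which have a common linear factor, and each of which has in addition an ample linear factor. We use the common factor to make the supports of the summands disjoint, and then the ample factors to remove them independently. The other three theorems are deduced in subsection \ref{applications}.

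\section{Preliminaries}\label{preliminaries}

\subsection{Stable forms on vector spaces}\label{vs}
We collect the facts that we need about open orbits and refer to \cite{Br,Dj,Hi,LPV} for proofs. Let $V$ have dimension $n$ and let $2\leq k\leq n-1$. Stable $k$-forms exist only if $k\in\{2,n-2,n-1\}$ or
\[
(n,k)\in\{(6,3),\,(7,3),\,(7,4),\,(8,3),\,(8,5)\}.
\]
In these cases they are dense.

In dimension seven, the stable three-forms are the complement of the zero set of a polynomial, and they form two orbits. The first consists of the \emph{$\G_2$-structures}. For such a form $\varphi$ and each vector $v\neq0$, the two-form $v\hook\varphi$ has rank six and $(v\hook\varphi)^2\wedge\varphi\neq0$. The second orbit consists of the \emph{$\G_2^*$-structures}. Their stabilizer is the split simple group $\G_2^*$. Under its maximal compact subgroup $\SO(4)$, the space $V$ decomposes as $\L^2_+\bR^4\oplus\bR^4$.

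In dimension eight there are three open orbits of three-forms. They are represented by the Cartan forms
\[
\rho(X,Y,Z)=B([X,Y],Z)
\]
of $\g=\mathfrak{su}(3)$, $\mathfrak{su}(2,1)$ and $\mathfrak{sl}(3,\bR)$, where $B$ is the Killing form. The three open orbits of five-forms are obtained by contracting stable trivectors with a volume form. If $V$ is oriented, each of the six orbits carries Hitchin's volume map $\rho\mapsto\vol(\rho)$. It takes values in the positive volume forms and is equivariant under $\GL^+(V)$. In particular, it is $\SL(V)$-invariant and $\vol(t\rho)=t^{8/k}\vol(\rho)$ for $t>0$.

We also use the normal forms in \cite[Section 3]{Fr}. On a space $H$ of dimension $d\geq5$, the $(d-2)$-forms dual to bivectors of maximal rank form an open dense set. Each of them can be written as
\begin{equation}\label{eq:normal}
\pm\,\omega^{m-1}\quad(d=2m),\qquad\qquad \zeta\wedge\omega^{m-1}\quad(d=2m+1).
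\end{equation}
In the first case, $\omega$ is a symplectic form on $H$. In the second case, $H=H_0\oplus\bR z$, the form $\omega$ is symplectic on $H_0$, and $\zeta$ is the covector with kernel $H_0$ and $\zeta(z)=1$.

\subsection{Families of forms on manifolds}
A \emph{family} of sections parametrized by $P\subseteq\bR^q$ is always smooth on $M\times P$. Its support is a subset of $M\times P$, and $d$ and $d^\nabla$ differentiate along $M$ only. The case $q=0$ is that of a single section.

To prove that one of our inclusions $\mathcal X\to\mathcal Y$ is a weak homotopy equivalence, we have to deform each map $(B^q,\partial B^q)\to(\mathcal Y,\mathcal X)$ of a closed ball into $\mathcal X$, relative to the boundary. By the usual smoothing and a radial reparametrization, we may assume that the map is a smooth family and takes values in $\mathcal X$ near $\partial B^q$.

\subsection{Oscillation across a hyperplane}
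The next two lemmas are special cases of the basic lemmas of convex integration \cite{Gr,EM}. We include the proofs. The first is the analogue, for variable coefficients, of the fact from \cite{Fr} that the summand containing the conormal is closed.

\begin{lemma}\label{le:oscillation}
Let $\ell\neq0$ be a linear function on $\bR^n$, and write $w=(x,s)\in\bR^n\times\bR^q$. Let $\Gamma(w,t)$ be a smooth map with values in $d\ell\wedge\L^{k-1}(\bR^n)^*\otimes W$. Assume that $\Gamma$ is one-periodic in $t$ with mean zero and vanishes for $w$ outside a compact set $C$. Then there are families $\alpha_N$ of $W$-valued $(k-1)$-forms, supported in $C$, such that uniformly
\[
\alpha_N=O(1/N),\qquad d\alpha_N=\Gamma(w,N\ell(x))+O(1/N)\qquad(N\to\infty).
\]
\end{lemma}
\begin{proof}
Choose $v$ with $\ell(v)=1$, so that $d\ell\wedge(v\hook\Gamma)=\Gamma$. The function $\Theta(w,t):=\int_0^tv\hook\Gamma(w,u)\,du$ is periodic in $t$. Hence it is bounded together with its first derivatives. Put $\alpha_N(w):=N^{-1}\Theta(w,N\ell(x))$.
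\end{proof}

\begin{lemma}\label{le:loops}
Let $Y$ be a finite-dimensional real vector space, and let $S\subseteq Y$ be a connected open set which contains $0$ and has convex hull $Y$. For all $b\in Y$ and $R>0$ there is a smooth map $\gamma:[0,R]\times\bR/\bZ\to S$ with
\[
\gamma(0,t)=0,\qquad\int_0^1\gamma(\lambda,t)\,dt=\lambda b.
\]
\end{lemma}
\begin{proof}
After rescaling $b$, we may assume $R=1$. Write $b=\sum_jc_jy_j$ with $y_j\in S$, $c_j>0$ and $\sum_jc_j=1$. Choose smooth paths $\sigma_j:[0,1]\to S$ from $0$ to $y_j$. Let $\chi:\bR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and equal to $1$ on $[1,\infty)$. For $\epsilon>0$ and $t\in[0,1]$, put $t_j:=c_1+\dots+c_{j-1}$ and
\[
u_j(\lambda,t):=\chi\Bigl(\frac{t-t_j}{\epsilon}\Bigr)\,\chi\Bigl(\frac{t_j+\lambda c_j-t}{\epsilon}\Bigr),\qquad
\tilde\gamma(\lambda,t):=\sum_j\sigma_j(u_j(\lambda,t)).
\]
Then $\tilde\gamma$ extends to a smooth one-periodic map, which vanishes for $\lambda=0$. At each point at most one $u_j$ is non-zero. So $\tilde\gamma$ takes values in the union of the paths, which is a compact subset of $S$ independent of $\epsilon$. The mean $m(\lambda)$ of $\tilde\gamma(\lambda,\cdot)$ equals $\lambda b+O(\epsilon)$, uniformly in $\lambda$. For small $\epsilon$, the map $\gamma:=\tilde\gamma+\lambda b-m(\lambda)$ has the required properties.
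\end{proof}

\section{Stabilizers of restricted forms}\label{stabilizers}
In this section we determine which open orbits have ample covectors. Let $0\neq\xi\in V^*$ and $H:=\ker\xi$. Fix $e_n\in V$ with $\xi(e_n)=1$, and identify forms on $H$ with forms on $V$ annihilated by $e_n$. Then each $k$-form splits uniquely as
\begin{equation}\label{eq:split}
\rho=\sigma+\xi\wedge\beta,\qquad\sigma=\rho|_H\in\L^kH^*,\quad\beta\in\L^{k-1}H^*.
\end{equation}
Ampleness of $\xi$ concerns the values of $\beta$ which are possible for a fixed $\sigma$. Symmetries of $\sigma$ are also used to study this set in \cite{Ma1}. We need the following property of the stabilizer.

\begin{definition}
A form $\sigma\in\L^kH^*$ is \emph{admissible} if there are subgroups $K\subseteq L\subseteq\GL(H)$ such that:
\begin{enumerate}
\item[(i)] $L$ fixes $\sigma$, and is either trivial or connected semisimple without compact factors.
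\item[(ii)] $K$ is compact, and each $K$-invariant element of $\L^{k-1}H^*$ equals $v\hook\sigma$ for some $v\in H$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:ample}
Let $Z\subseteq\L^kV^*$ be open and $\SL(V)$-invariant, and let $\rho\in Z$. If $\rho|_H$ is admissible, then $\xi$ is ample for $Z$ at $\rho$.
\end{lemma}
\begin{proof}
Split $\rho$ as in \eqref{eq:split}. Let $S$ be the path component of $\beta$ in the open set $\{\beta'\mid\sigma+\xi\wedge\beta'\in Z\}$. For $v\in H$, the shear $x\mapsto x+\xi(x)v$ has determinant one. It pulls $\sigma+\xi\wedge\beta'$ back to $\sigma+\xi\wedge(\beta'+v\hook\sigma)$. If we let $L$ fix $e_n$, then $L$ also acts with determinant one and preserves $\sigma$ and $\xi$. Both groups are connected, so they preserve $S$. Hence $S$ is the preimage of a non-empty open $L$-invariant subset of
\[
Y:=\L^{k-1}H^*/\{v\hook\sigma\mid v\in H\}.
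\]
Let $C\subseteq Y$ be the convex hull of this subset. We have to show that $C=Y$.

Since $K$ is compact, (ii) implies that neither $Y$ nor $Y^*$ contains a non-zero $K$-invariant vector. Averaging a point of $C$ over $K$ therefore gives $0\in C$. If $C\neq Y$, there is $0\neq\lambda\in Y^*$ with $\lambda<1$ on $C$. The same inequality holds for all elements of the orbit $L\cdot\lambda$. As $C$ is a neighborhood of $0$, this orbit is bounded. The group $L$ is generated by one-parameter subgroups acting unipotently. They move $\lambda$ along bounded polynomial curves, so they fix it. Thus $\lambda$ is $K$-invariant, a contradiction.
\end{proof}

\begin{lemma}\label{le:admissible}
The following forms $\sigma\in\L^kH^*$ are admissible. In each case they make up an open subset of $\L^kH^*$.
\begin{enumerate}
\item[(a)] Volume forms and symplectic forms.
\item[(b)] Non-zero $k$-forms, if $\dim H=k+1\geq4$.
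\item[(c)] The forms \eqref{eq:normal}, if $\dim H\in\{5,6,7\}$.
\item[(d)] The forms in the orbit of $e^{123}+e^{456}$, if $\dim H=6$.
\item[(e)] $\G_2^*$-structures, if $\dim H=7$.
\end{enumerate}
\end{lemma}
\begin{proof}
All these forms are stable, which gives the openness.

In case (a), every $(k-1)$-form is a contraction of $\sigma$, and we take $L$ trivial.

In case (b), we can write $H=H_0\oplus\bR z$ such that $\sigma$ is a volume form on $H_0$ and $z\hook\sigma=0$. Take $L=\SL(H_0)$ and $K=\SO(k)$. As a $K$-module, $\L^{k-1}H^*\cong\L^{k-1}H_0^*\oplus\L^{k-2}H_0^*$. Since $0<k-2<k-1<k$, there is no non-zero invariant.

In case (c), take $L=\Sp(2m,\bR)$ and $K=\U(m)$. If $\dim H=6$, then $-1\in K$ excludes invariant three-forms. If $\dim H=2m+1$, then
\[
\L^{k-1}H^*=\L^{2m-2}H_0^*\oplus\zeta\wedge\L^{2m-3}H_0^*.
\]
The second summand has no non-zero invariant, again because $-1\in\U(m)$. The first is isomorphic to $\L^2H_0$, and its invariants are the multiples of $\omega^{m-1}=z\hook\sigma$.

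In case (d), take $L=\SL(3,\bR)^2$ and $K=\SO(3)^2$. In case (e), take $L=\G_2^*$ and $K=\SO(4)$. In both cases $H$ is the sum of two inequivalent absolutely irreducible $K$-modules. An endomorphism commuting with $K$ is scalar on each summand, so it is skew-symmetric only if it is zero. Hence there is no non-zero invariant two-form.
\end{proof}

\begin{lemma}\label{le:hyperplanes}
Let $\cO$ be as in Theorem \ref{Th1} and $\rho\in\cO$. Then there is a non-empty open set of covectors $\xi$ such that $\rho|_{\ker\xi}$ is admissible.
\end{lemma}
\begin{proof}
The classes in Lemma \ref{le:admissible} are open and $\GL(V)$ is transitive on $\cO$. So it suffices to find one form in $\cO$ and one hyperplane such that the restriction belongs to one of these classes.

For a fixed hyperplane $H$, the restriction map is a linear surjection. Hence the image of $\cO$ in $\L^kH^*$ is open and meets every dense set. Using (a), this settles $k=n-1$ and the case $k=2$ with $n$ odd. Using (b), it settles $k=n-2$ with $n\geq5$. Using (c), it settles $(n,k)=(6,3),(7,4),(8,5)$.

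Next, let $\cO$ be the orbit of $\G_2^*$-structures. The three-forms on $V$ whose restriction to $H$ is as in (d) form a non-empty open set. This set contains a stable form $\varphi$. There is $0\neq v\in H$ such that $v\hook\varphi|_H$ has rank two. Then $v\hook\varphi$ has rank at most four, so $\varphi$ is not a $\G_2$-structure. Thus $\varphi\in\cO$.

Finally, let $(n,k)=(8,3)$ and let $\rho$ be the Cartan form of $V=\g$. Put $v:=\diag(1,1,-2)$ if $\g=\mathfrak{sl}(3,\bR)$, and $v:=i\,\diag(1,1,-2)$ otherwise. The centralizer of $v$ has dimension four, so $v\hook\rho$ has rank four. Hence no restriction of $\rho$ to a hyperplane containing $v$ is a $\G_2$-structure. By (e), it remains to show that one of these restrictions is stable.

By the density argument above, $\rho$ has a stable restriction to some hyperplane $\ker\xi_0$. Choose a basis $e_1,\dots,e_8$ with $\xi_0(e_8)=1$, and consider the affine space $A:=\{\xi\mid\xi(e_8)=1\}$. For $\xi\in A$, the vectors $e_j-\xi(e_j)e_8$, $j\leq7$, form a basis of $\ker\xi$. So the $\xi\in A$ for which $\rho|_{\ker\xi}$ is not stable are the zeros of a polynomial, which is non-zero at $\xi_0$. Suppose that no hyperplane containing $v$ gives a stable restriction. Since $\rho$ is invariant under the adjoint group, the polynomial then vanishes on $\{\xi\in A\mid\xi(v')=0\}$ for each $v'$ in the adjoint orbit of $v$. This orbit meets infinitely many lines through the origin, because it is connected and $\g$ has no one-dimensional ideal. So the polynomial vanishes on infinitely many affine hyperplanes, a contradiction.
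\end{proof}

\begin{proposition}\label{pro:ample}
Let $\cO\subseteq\L^kV^*$ be an open orbit, $2\leq k\leq n-1$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $\cO$ is neither the orbit of symplectic forms nor the orbit of $\G_2$-structures.
\item[(b)] For each open $\SL(V)$-invariant set $Z\subseteq\cO$ and each $\rho\in Z$, the covectors which are ample for $Z$ at $\rho$ span $V^*$.
\item[(c)] Some covector is ample for $\cO$ at some $\rho\in\cO$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemmas \ref{le:ample} and \ref{le:hyperplanes} show that (a) implies (b), and (b) implies (c). For the remaining implication, split $\rho$ as in \eqref{eq:split}. In the symplectic case consider $\rho^{n/2}$. In the $\G_2$-case consider $(v\hook\rho)^2\wedge\rho$ for a fixed $0\neq v\in H$. These forms have top degree, so each of their terms contains $\xi$ exactly once. For fixed $\sigma$ they are therefore linear in $\beta$. They do not vanish on $\cO$. Hence each path component of the set of possible $\beta$ lies in a half-space.
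\end{proof}

\begin{remark}\label{re:notample}
In dimension eight, not every covector need be ample. Write a five-form of compact type as $X\hook\mu$ with a fixed volume form $\mu$. Then $X$ is the Cartan form of a Lie bracket on $V^*$ isomorphic to that of $\mathfrak{su}(3)$. Let $\xi\in V^*$ have centralizer $\mathfrak z\cong\mathfrak u(2)$. Adding a five-form divisible by $\xi$ amounts to replacing $X$ by any $X'$ with $\xi\hook X'=\xi\hook X$. If $X'$ is again of compact type, then $\mathfrak z=\ker(\xi\hook X')$ is also the centralizer of $\xi$ for the new bracket. Having dimension four, it is again isomorphic to $\mathfrak u(2)$, so $X'$ induces a non-zero three-form on $\mathfrak z/\bR\xi$. This three-form is a non-constant affine function of $X'$ with values in a line. Thus $\xi$ is not ample.
\end{remark}

\section{The $h$-principle}\label{hprinciple}
We first prove Theorem \ref{Th4}. Fix $\cR$ as in that theorem. We call a family $e$ with compact support in $U$ \emph{removable} if the conclusion of the theorem holds for $e$ and for every family $z=(\theta,F)$ of sections of $\cR$.

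\subsection{First reduction: a single monomial}\label{first}
\begin{lemma}\label{le:monomial}
It suffices to prove that $e$ is removable in the following situation. Over a coordinate chart, $E$ is trivial with fiber $W$, and
\begin{equation}\label{eq:monomial}
e=f\,e_0,\qquad e_0=dx^1\wedge\dots\wedge dx^k\otimes u.
\end{equation}
Here $u\in W$, and $f\geq0$ is a smooth function with compact support in the part of $U$ lying over the chart.
\end{lemma}
\begin{proof}
A sum of removable families is removable. Indeed, removing the first summand produces a new family of sections of $\cR$, to which we apply the removability of the second. By a partition of unity, $e$ is a finite sum of families as in \eqref{eq:monomial}, up to a permutation of the coordinates and without the condition $f\geq0$. Choose a smooth function $\chi\geq|f|$ with compact support in the same part of $U$. Then $fe_0=(f+\chi)e_0+\chi\,(-e_0)$, and both summands have the required form.
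\end{proof}

\subsection{Second reduction: disjoint supports}\label{second}
Keeping oscillations apart by giving them disjoint supports is a familiar device in fluid dynamics, for instance in the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}. For differential forms it can be done with an arbitrarily small change of $z$, because one summand can be divisible by two different covectors.

\begin{proof}[Proof of Theorem \ref{Th4}]
Let $e\neq0$ be as in \eqref{eq:monomial}, and let $z$ be a family of sections of $\cR$. We work in the chart, write $w=(x,s)\in\bR^d$ with $d=n+q$, and put $C:=\supp f$. Let $\cR_w$ denote the fiber of $\cR$ over $x$. It is an open subset of a fixed vector space, on which we choose a norm. In the trivialization, $d^\nabla$ and $d$ differ by an operator of order zero. So Lemma \ref{le:oscillation} remains true with $d^\nabla$ in place of $d$.

For each $c$ in the finite set $\{0,1\}^d\times\{2,\dots,n\}$, choose a smooth one-periodic function $p_c\geq0$ with mean one. We choose these functions with pairwise disjoint supports, and put
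\[
R:=\max f\cdot\max_{c,t}\,p_c(t).
\]
This constant is fixed before any of the following choices is made.

\emph{First step: the loops.}
Let $w\in C$. The ample covectors at $z(w)$ span, so we can complete $dx^1$ to a basis $dx^1,\eta_{w,2},\dots,\eta_{w,n}$ in which all $\eta_{w,j}$ are ample at $z(w)$. Since $k\geq2$, expanding $e_0$ in this basis gives
\begin{equation}\label{eq:decomposition}
-e_0=\sum_{j=2}^nb_{w,j},\qquad b_{w,j}\in dx^1\wedge\eta_{w,j}\wedge\L^{k-2}(\bR^n)^*\otimes W.
\end{equation}
Put $Y_{w,j}:=\eta_{w,j}\wedge\L^{k-1}(\bR^n)^*\otimes W$. We apply Lemma \ref{le:loops} to $b_{w,j}$ and the path component of $0$ in $\{y\in Y_{w,j}\mid z(w)+(0,y)\in\cR_w\}$. This yields smooth maps $\gamma_{w,j}:[0,R]\times\bR/\bZ\to Y_{w,j}$ with
\[
\gamma_{w,j}(0,t)=0,\qquad\int_0^1\gamma_{w,j}(\lambda,t)\,dt=\lambda b_{w,j},\qquad z(w)+(0,\gamma_{w,j}(\lambda,t))\in\cR_w.
\]
Their images are compact and $\cR$ is open. Hence there are an open neighborhood $U_w$ of $w$ and $\delta_w>0$ such that
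\begin{equation}\label{eq:room}
z(w')+(0,\gamma_{w,j}(\lambda,t))+r\in\cR_{w'}
\end{equation}
for all $w'\in U_w$, all $j,\lambda,t$ and all $r$ with $|r|\leq\delta_w$. Finitely many of the $U_w$ cover $C$. Let $\delta$ be the smallest of the corresponding $\delta_w$.

\emph{Second step: the cubes.}
For $h>0$ and $\nu\in\bZ^d$, put $Q_\nu:=h\nu+[-h,h]^d$. Choose $h$ so small that each cube meeting $C$ lies in a member $U_{w(\nu)}$ of our finite cover. Let $(\chi_\nu)$ be a partition of unity with $\supp\chi_\nu$ in the interior of $Q_\nu$. Let $a=(\nu,j)$ run through the finitely many pairs with $Q_\nu\cap C\neq\emptyset$ and $2\leq j\leq n$. We set
\[
f_a:=f\chi_\nu,\qquad c(a):=(\nu\bmod2,\;j),
\]
and write $b_a,\gamma_a,\eta_a$ for $b_{w(\nu),j},\gamma_{w(\nu),j},\eta_{w(\nu),j}$. By \eqref{eq:decomposition},
\begin{equation}\label{eq:sum}
-e=\sum_af_ab_a.
\end{equation}
Distinct cubes whose indices agree modulo two have disjoint interiors. So $f_af_{a'}=0$ whenever $a\neq a'$ and $c(a)=c(a')$.

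\emph{Third step: separating the summands.}
For $N>0$, put
\[
g_a(w):=f_a(w)\,p_{c(a)}(Nx^1).
\]
Then $0\leq g_a\leq R$, and at each point at most one $g_a$ is non-zero. Indeed, if $c(a)\neq c(a')$ the periodic factors have disjoint supports, and otherwise the previous step applies.

All $b_a$ are divisible by $dx^1$. So Lemma \ref{le:oscillation} applies with $\ell=x^1$ to
\[
\Gamma_0(w,t):=\sum_af_a(w)\bigl(p_{c(a)}(t)-1\bigr)b_a.
\]
Together with \eqref{eq:sum}, it gives a family $\alpha_0$ supported in $C$ such that
\begin{equation}\label{eq:separated}
(\alpha_0,\;d^\nabla\alpha_0-e)=\Bigl(0,\;\sum_ag_ab_a\Bigr)+r_0,\qquad r_0=O(1/N).
\end{equation}
We fix $N$ so large that $|r_0|\leq\delta/2$. This also fixes the functions $g_a$.

\emph{Fourth step: removing the summands.}
Let $\ell_a$ be the linear function with $d\ell_a=\eta_a$. The map
\[
\Gamma_a(w,t):=\gamma_a(g_a(w),t)-g_a(w)\,b_a
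\]
has mean zero in $t$ and vanishes where $g_a$ does. Its values are divisible by $\eta_a$, since $b_a$ is. By Lemma \ref{le:oscillation}, there are families $\alpha_a$ supported in $C$ with
\begin{equation}\label{eq:removed}
(\alpha_a,\;d^\nabla\alpha_a)=\bigl(0,\;\gamma_a(g_a,N'\ell_a)-g_ab_a\bigr)+r_a,\qquad r_a=O(1/N').
\end{equation}
Choose $N'$ so large that $\sum_a|r_a|\leq\delta/2$. Put $\alpha:=\alpha_0+\sum_a\alpha_a$ and $r:=r_0+\sum_ar_a$. Both are supported in $C$. For $\tau\in[0,1]$, define
\[
z^\tau:=z+\Bigl(0,\;\sum_a\gamma_a(\tau g_a,N'\ell_a)\Bigr)+\tau r.
\]
Then $z^0=z$. Adding \eqref{eq:separated} and \eqref{eq:removed} gives $z^1=(\theta+\alpha,F-e+d^\nabla\alpha)$.

It remains to check that $z^\tau$ takes values in $\cR$. Outside $C$ we have $z^\tau=z$. Let $w'\in C$. If $g_a(w')\neq0$ for some $a=(\nu,j)$, then only this index contributes to the sum, and $w'\in Q_\nu\subseteq U_{w(\nu)}$. So \eqref{eq:room} applies. If all $g_a(w')$ vanish, we use \eqref{eq:room} with $\lambda=0$ for any member of the cover containing $w'$.

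Finally, $\alpha$ is as $C^0$-small as we wish if first $N$ and then $N'$ is chosen large enough.
\end{proof}

\begin{remark}
The assumption $k\geq2$ is used only in \eqref{eq:decomposition}, and it cannot be dropped. For the set of non-zero one-forms, each covector not proportional to $F$ is ample at $F$. However, an exact one-form on a torus always has a zero.
\end{remark}

\subsection{Stable forms and distributions}\label{applications}
\begin{proof}[Proof of Theorem \ref{Th1}]
Let $E$ be the trivial line bundle with the trivial connection. Let $\cR$ consist of all $(\theta,F)$ with $F$ of type $\cO$. By Proposition \ref{pro:ample}, Theorem \ref{Th4} applies. For (b), take $q=0$, $\theta=0$ and $e=F-\rho$. Then $F-e+d\alpha=\rho+d\alpha$.

For (a), let $F_s$, $s\in B^q$, be a family in $\cS(M,\cO)$ which lies in $\cS_a(M,\cO)$ near $\partial B^q$. Choose a cut-off function $\chi$ on $B^q$ which equals one near the boundary and is supported where $F_s\in\cS_a(M,\cO)$. For $q=0$ we take $\chi=0$. Fix a representative $\rho_*$ of $a$ and put
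\[
\rho_s:=\chi(s)F_s+(1-\chi(s))\rho_*.
\]
Each $\rho_s$ is closed and represents $a$. The family $e:=F-\rho$ has compact support in $M\times\operatorname{int}B^q$. So Theorem \ref{Th4} deforms $F_s$, relative to the boundary, into a family $\rho_s+d\alpha_s$ in $\cS_a(M,\cO)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
For $c>0$, consider the forms $\rho$ of type $\cO$ with $c\mu<\vol(\rho)<2c\mu$. They make up an open subset of $\L^kT^*M$ whose fibers are $\SL(T_xM)$-invariant. By Proposition \ref{pro:ample} (b), Theorem \ref{Th4} applies to this subset. Multiplying $F$ by a suitable positive function gives a section $F_c$ of it. We remove $e=F_c-\rho_*$, where $\rho_*$ represents $a$. The result is a form $\rho_c\in\cS_a(M,\cO)$ which is homotopic to $F$ and satisfies $c\mu<\vol(\rho_c)<2c\mu$.

In particular, $\vol(\rho_{1/2})<\mu<\vol(\rho_1)$. By Theorem \ref{Th1} (a), these two forms are joined by a path in $\cS_a(M,\cO)$. Some form $\rho'$ on the path has $\int_M\vol(\rho')=\int_M\mu$. By Moser's theorem \cite{Mo}, two positive volume forms with the same integral on a closed connected manifold differ by a diffeomorphism isotopic to the identity. If $\psi$ is such a diffeomorphism with $\psi^*\vol(\rho')=\mu$, then $\rho:=\psi^*\rho'$ has the required properties.
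\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Let $\dim M=4+m$ with $m\in\{2,3\}$. Let $(D_s,\Omega_s)$, $s\in B^q$, be a family of pairs with $\Omega_s$ hyperbolic and $\Omega_s=\Omega_{D_s}$ near $\partial B^q$. Since $B^q$ is contractible, there are a bundle $E$ of rank $m$ and a family of surjections $\theta_s:TM\to E$ with kernel $D_s$. For any connection on $E$ we have
\[
(d^\nabla\theta_s)|_{D_s}=-\theta_s\circ\Omega_{D_s}.
\]
Using complements of the $D_s$, choose $E$-valued two-forms $F_s$ with $F_s|_{D_s}=-\theta_s\circ\Omega_s$ such that $F_s=d^\nabla\theta_s$ near $\partial B^q$. Let $\cR$ be the open set of all $(\theta,F)$ such that $\theta$ is surjective and $F|_{\ker\theta}$ is hyperbolic, where we identify $E$ with $TM/\ker\theta$. Once we know that Theorem \ref{Th4} applies to $\cR$, removing $e=F-d^\nabla\theta$ gives the desired deformation into a family of hyperbolic distributions.

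So fix $(\theta,F)\in\cR$ over a point, and put $D:=\ker\theta$. The components $F^1,\dots,F^m$ of $F|_D$ span an $m$-dimensional subspace of $\L^2D^*$ on which the wedge product is non-degenerate. The lines of decomposable forms in this subspace are its null lines, so they form two points or a conic. Each such line is divisible by only a plane of covectors. Hence there is an open dense set of $\xi\in D^*$ which divide no non-zero element of the subspace. For such a $\xi$, the restrictions $\sigma^i$ of the $F^i$ to $H:=\ker\xi\subseteq D$ are linearly independent.

Write $F^i=\sigma^i+\xi\wedge\beta^i$ as in \eqref{eq:split}. As $\dim H=3$,
\[
F^i\wedge F^j=\xi\wedge(\beta^i\wedge\sigma^j+\beta^j\wedge\sigma^i).
\]
The wedge product identifies $\L^2H^*$ with the dual of $H^*$, and the $\sigma^i$ are independent. So the right-hand side defines a linear surjection from the space of all $(\beta^i)$ onto the symmetric $m\times m$-matrices. The non-degenerate matrices of a fixed indefinite signature form a connected open cone. This cone contains a trace-free matrix, whose average under conjugation by $\SO(m)$ is zero. Its convex hull is therefore an open convex cone containing zero, which is the whole space. It follows that every extension of $\xi$ to $T_xM$ is ample. These extensions form a non-empty open set, so they span $T_x^*M$.
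\end{proof}

A form with constant coefficients in a global frame has the same type at all points. So on parallelizable manifolds the topological condition is automatic, and Theorem \ref{Th2} gives the following.

\begin{corollary}
Let $M$ be a closed connected parallelizable eight-manifold, for example $T^8$, $S^1\times S^7$, $S^3\times S^5$ or $\SU(3)$, and fix an orientation. Then:
\begin{enumerate}
\item[(a)] Every class in $H^3(M;\bR)$ contains closed stable three-forms of each of the three types, with any prescribed positive volume form.
\item[(b)] The same holds for five-forms and every class in $H^5(M;\bR)$.
\item[(c)] In particular, $M$ carries exact stable forms of all six types.
\end{enumerate}
\end{corollary}

\end{document}
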